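\documentclass[preprint, authoryear]{elsarticle}
\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newdefinition{alg}{Algorithm}[section]
\newproof{proof}{Proof}

\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Separating Orbits with a Single Echelon Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kadish proved that the orbits of a representation of a fixed algebraic group are separated by polynomially many invariant constructible functions, given by straight line programs of polynomial total length. We give a short, self-contained proof. One polynomial map, chosen in advance, sends distinct orbits to sets with distinct linear spans, so the echelon form of the span is a complete invariant. The argument also improves the bounds: in dimension $n$, it produces at most $2n+1$ functions.
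\end{abstract}

\maketitle
\tableofcontents

%----------------------------------------------------------------------------

\section{Introduction}

\subsection{Background}

Let an algebraic group $G$ act linearly on $\mathbb A^n$ over a field $k$. To decide whether two points share an orbit, one would like to compare the values of a few invariants that are cheap to evaluate. Polynomials are not enough, since an invariant polynomial takes the same value on any two orbits whose closures meet. See \citet{DK} for the theory of separating polynomial invariants.

\citet{Kadish} removed this obstruction by allowing one more operation, the \emph{quasi-inverse}. For a $k$-valued function $f$, the function $\{f\}$ equals $1/f$ where $f\neq0$ and equals $0$ elsewhere. Closing $R=k[x_1,\ldots,x_n]$ under the ring operations and the quasi-inverse gives the ring $\widehat R$ of \emph{constructible functions}. Kadish showed that $\widehat R$ contains an orbit-separating set of invariants of polynomial size and complexity.

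His proof, the only one we know of, first bounds the degrees of equations for an orbit closure by a generalized B\'ezout theorem. There are too many monomials of these degrees to list. His program therefore works one degree at a time, choosing according to the input point which monomials to keep. It needs subroutines for echelon forms, kernels, row collection and polynomial multiplication, and both invariance and separation are proved by induction through the iterations. In earlier related work, \citet{Popov} reduced the inclusion of orbit closures to large systems of linear equations.

\subsection{Separating Orbits with Linear Spans}

Let $k$ be algebraically closed, of any characteristic. Fix an algebraic group $G$ of dimension $m$, not necessarily connected or reductive, as a closed subvariety of $\mathbb A^\ell$. Let $\rho\colon G\to GL_n(k)$ be a representation whose entries are polynomials of degree at most $N$, where $N\geq1$, and let $r$ be the largest dimension of an orbit. As in \citet{Kadish}, implied constants depend only on $G\subseteq\mathbb A^\ell$.

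\begin{thm}\label{main}
An algorithm constructs from $\rho$ a set $\mathcal C\subset\widehat R$ of invariant functions such that:
\begin{enumerate}
\item Any two distinct orbits are separated by a member of $\mathcal C$.
\item The set $\mathcal C$ has at most $2n+1$ members.
\item Each member has its own straight line program of length $O(n^2N^{3m(r+1)})$, so these lengths sum to $O(n^3N^{3m(r+1)})$.
\end{enumerate}
In particular, polynomially many algebraic operations on the coordinates of $p$ and $q$ decide whether $G\cdot p=G\cdot q$.
\end{thm}

Kadish's theorem has $O(n^2N^{(\ell+m+1)(r+1)})$ for the size and $O(n^3N^{3\ell(r+1)+r})$ for the sum of the lengths. Since $m\leq\ell$, Theorem~\ref{main} contains it. Both theorems bound the programs, and neither bounds the time taken to write them.

We replace the point-dependent choice of monomials by one polynomial map $\psi\colon\mathbb A^n\to k^J$ that serves for all points. The span of $\psi(G\cdot p)$ is invariant by definition, and a fixed list of points $g_1\cdot p,\ldots,g_e\cdot p$ suffices to compute it. If $p$ and $q$ give the same span, then $\psi(q)$ is a linear combination of the $\psi(g_i\cdot p)$. Such a relation involves only $O(ne)$ parameters, so with $J=O(ne)$ we can force it to hold for \emph{every} polynomial of low degree. Then $q$ satisfies the equations of $\overline{G\cdot p}$. The iteration, its inductions and all the subroutines except one row reduction become unnecessary.

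The quasi-inverse, the square echelon form, and the plan of recognizing an orbit by its equations of low degree are Kadish's. The parameter count is the principle of correct test sequences of \citet{HS}, which \citet{Mulmuley} and \citet{FS} applied to polynomial invariants. The reduction to $2n+1$ functions adapts a familiar argument; see \citet{Dufresne}, \citet{KK} and \citet{DG}. We prove each of these in the form we need, and assume only textbook algebraic geometry.

The proof has three parts. Section~\ref{echelon} expresses row reduction by one formula. Section~\ref{degree} obtains the degree bound by counting monomials, without intersection theory. Section~\ref{separating} constructs $\psi$, gives the algorithm, and counts operations.

%----------------------------------------------------------------------------

\section{A Formula for Reduced Row Echelon Form}\label{echelon}

\subsection{Straight Line Programs}

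A \emph{straight line program} is a finite list of instructions. Each one introduces a constant from $k$, or applies $+$, $-$, $\times$ or $\{\cdot\}$ to inputs or earlier results. Its \emph{length} is the number of instructions. When the inputs are $x_1,\ldots,x_n$, every result lies in $\widehat R$.

For the algorithm that writes the programs, we make the usual assumption that one can do arithmetic, test equality and solve univariate equations in $k$. One can then list infinitely many elements of $k$. With Gr\"obner bases, one can also compute the closure of the image of a rational map, compute the dimension of a locally closed set, and find a point of such a set if it is nonempty \citep{CLO}.

\subsection{Adding One Row at a Time}

A subspace $W\subseteq k^J$ of row vectors has a unique basis in reduced row echelon form. Define the $J\times J$ \emph{echelon matrix} $E(W)$ as follows: row $j$ is the basis vector with pivot in column $j$, or zero if there is no such vector. The subspace and the matrix determine each other.

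\begin{prop}\label{rref}
A straight line program of length $O(eJ^2)$ computes the matrix $E(\spn(v_1,\ldots,v_e))$ from the entries of $v_1,\ldots,v_e\in k^J$.
\end{prop}

\begin{proof}
Since $E(0)=0$, it is enough to pass from $E=E(W)$ and a row $v$ to $E(W+kv)$ in $O(J^2)$ instructions. Define a row $w$ and a column $w^*$ by
\[ w=v-vE,\qquad w^*_j=\{w_j\}\prod_{i<j}\bigl(1-w_i\{w_i\}\bigr). \]
We claim that
\begin{equation}\label{update}
E(W+kv)=E+(w^*-Ew^*)\,w.
\end{equation}
The row $w$ is congruent to $v$ modulo $W$ and vanishes in the pivot columns of $W$. If $w=0$, both sides of \eqref{update} equal $E$. Otherwise let $w_j$ be the first nonzero entry of $w$. Then row $j$ of $E$ is zero, and the only nonzero entry of $w^*$ is $w^*_j=1/w_j$. So the right side of \eqref{update} places $w/w_j$ in row $j$ and subtracts $E_{ij}w/w_j$ from each other row $i$. This clears the rest of column $j$ and leaves the old pivot columns unchanged. It also preserves the old leading entries, because $E_{ij}\neq0$ implies $i<j$. The claim follows, and all the formulas take $O(J^2)$ instructions. \qed
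\end{proof}

%----------------------------------------------------------------------------

\section{Degree Bounds by Counting Monomials}\label{degree}

Let $k[G]_{\leq t}$ be the space of restrictions to $G$ of polynomials of degree at most $t$ in the coordinates $z_1,\ldots,z_\ell$. For large $t$, its dimension is given by the Hilbert polynomial, which has degree $m$. So we may fix an integer $a$ such that
\begin{equation}\label{hilbert}
\dim k[G]_{\leq t}\leq a\,t^m\quad\text{for all }t\geq1.
\end{equation}
Let $\kappa$ be the number of irreducible components of $G$, each of which has dimension $m$, and put
\[ d=\kappa\,2^m(m+1)!\,a\,N^r=O(N^r). \]

The next proof begins with the classical projection to a hypersurface, used also by \citet{Heintz} and \citet{Kadish}. The count that follows it is a rough form of Perron's bound for algebraic relations; compare \citet{Jelonek}.

\begin{prop}\label{equations}
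If $q\notin\overline{G\cdot p}$, then some polynomial of degree at most $d$ vanishes on $G\cdot p$ and not at $q$.
\end{prop}

\begin{proof}
For each component $H$ of $G$, we find a polynomial of degree at most $d/\kappa$ that vanishes on $X=\overline{H\cdot p}$ and not at $q$. Their product is then as required.

The variety $X$ is irreducible, of some dimension $s\leq r$. By Noether normalization, there are linear forms $u_1,\ldots,u_s$ defining a finite map $X\to\mathbb A^s$. Only finitely many points of $X$ agree with $q$ under all these forms. Choose a linear form $u_0$ that distinguishes $q$ from each such point. Then $\pi=(u_0,\ldots,u_s)$ is finite on $X$, so $\pi(X)$ is a closed irreducible hypersurface in $\mathbb A^{s+1}$, and $\pi(q)\notin\pi(X)$. Let $h$ generate its ideal, and put $\delta=\deg h$. The polynomial $h\circ\pi$ vanishes on $X$ and not at $q$, so it remains to bound $\delta$.

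The functions $\phi_i(g)=u_i(g\cdot p)$ on $H$ have degree at most $N$, and their ideal of relations is $(h)$. Hence the monomials $\phi^\alpha$ with $|\alpha|<\delta$ are linearly independent. The field $k(\phi_0,\ldots,\phi_s)$ has transcendence degree $s$, so some $m-s$ of the coordinates on $H$, say $z_1,\ldots,z_{m-s}$, are algebraically independent over it. Therefore the products
\[ \phi_0^{\alpha_0}\cdots\phi_s^{\alpha_s}\,z_1^{\beta_1}\cdots z_{m-s}^{\beta_{m-s}},\qquad |\alpha|<\delta,\quad|\beta|<N\delta, \]
are linearly independent on $H$. All of them are restrictions of elements of $k[G]_{\leq2N\delta}$. In $j$ variables there are $\binom{t+j-1}{j}\geq t^j/j!$ monomials of degree less than $t$, so \eqref{hilbert} gives
\[ \frac{\delta^{s+1}}{(s+1)!}\cdot\frac{(N\delta)^{m-s}}{(m-s)!}\leq a\,(2N\delta)^m. \]
Thus $\delta\leq2^m(m+1)!\,aN^s\leq d/\kappa$. \qed
\end{proof}

%----------------------------------------------------------------------------

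\section{Separating Orbits}\label{separating}

Keep $d$ as above and put $e=\dim k[G]_{\leq Nd}$. Choose $g_1,\ldots,g_e\in G$ such that no nonzero element of $k[G]_{\leq Nd}$ vanishes at all of them. To do so, repeatedly take a nonzero element that vanishes at the points chosen so far, and add a point where it does not vanish. Each new point lowers the dimension of the space of such elements by one.

For every polynomial map $\psi\colon\mathbb A^n\to k^J$ of degree at most $d$ and every $p\in\mathbb A^n$, we have
\begin{equation}\label{sample}
\spn\psi(G\cdot p)=\spn\bigl(\psi(g_1\cdot p),\ldots,\psi(g_e\cdot p)\bigr).
\end{equation}
Indeed, suppose a linear form $L$ kills the right side. Then the function $g\mapsto L(\psi(g\cdot p))$ lies in $k[G]_{\leq Nd}$ and vanishes at every $g_i$, so it is zero.

\subsection{The Algorithm}

We use the first lemma twice: once to construct $\psi$, and once to reduce the number of invariants.

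\begin{lem}\label{test}
Let $S\subseteq k[T]_{\leq D}$ be covered by the images of finitely many given rational maps from $\mathbb A^b$ to $k[T]_{\leq D}$. Then one can compute $b+1$ elements of $k$ such that no nonzero member of $S$ vanishes at all of them.
\end{lem}

\begin{proof}
Let $Z$ be the closure of the union of the images, with the zero polynomial removed. Then $\dim Z\leq b$. If $Z$ is nonempty, consider one polynomial from each of its irreducible components. When $t$ is a root of none of these, the hyperplane $\{P\mid P(t)=0\}$ contains no component, so intersecting $Z$ with it lowers the dimension (where $\dim\emptyset=-1$). Thus all but finitely many $t\in k$ lower the dimension, and we can find one by trial. After at most $b+1$ such intersections, nothing is left. \qed
\end{proof}

\begin{lem}\label{psi}
Put $J=(n+1)(e+1)$. One can compute a polynomial map $\psi\colon\mathbb A^n\to k^J$ of degree at most $d$, given by a straight line program of length $O(Jnd)$, with the following property. For all $y_0,\ldots,y_e\in\mathbb A^n$, all $c_1,\ldots,c_e\in k$, and all $f\in R$ of degree at most $d$,
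\[ \psi(y_0)=\sum_{i=1}^e c_i\,\psi(y_i)\quad\Longrightarrow\quad f(y_0)=\sum_{i=1}^e c_i\,f(y_i). \]
\end{lem}

\begin{proof}
We use Kronecker's substitution. Let
\[ F(x,T)=\prod_{i=0}^{d-1}\Bigl(1+\sum_{j=1}^n x_j\,T^{\,j(n+1)^i}\Bigr). \]
Since expansions in base $n+1$ are unique, the coefficients of $F$ as a polynomial in $T$ are exactly the monomials in $x$ of degree at most $d$, with repetitions. The polynomials
\[ P(T)=F(y_0,T)-\sum_{i=1}^e c_i\,F(y_i,T) \]
depend polynomially on $n(e+1)+e=J-1$ parameters. Apply Lemma~\ref{test} to this family to obtain $t_1,\ldots,t_J$, and set
\[ \psi(x)=\bigl(F(x,t_1),\ldots,F(x,t_J)\bigr). \]
Each coordinate is a product of $d$ factors of degree at most one, so it takes $O(nd)$ instructions. If $\psi(y_0)=\sum c_i\psi(y_i)$, then $P$ vanishes at every $t_j$, and so $P=0$. The coefficients of $P$ give the conclusion for monomials $f$, and linearity gives it in general. \qed
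\end{proof}

\begin{alg}\label{algorithm}
\mbox{}
\begin{enumerate}
\item Compute $g_1,\ldots,g_e$ and the map $\psi$ of Lemma~\ref{psi}.
\item Using Proposition~\ref{rref}, write a program $\Gamma$ that takes $p\in\mathbb A^n$ to
\[ E_p=E\bigl(\spn(\psi(g_1\cdot p),\ldots,\psi(g_e\cdot p))\bigr). \]
\item Let $Q_p(T)$ be the polynomial of degree less than $J^2$ whose coefficients are the entries of $E_p$, in a fixed order. Apply Lemma~\ref{test}, with $b=2n$, to the set of all differences $Q_p-Q_q$. Call the resulting elements $\tau_0,\ldots,\tau_{2n}$.
\item Output the set $\mathcal C$ of functions $p\mapsto Q_p(\tau_i)$, for $i=0,\ldots,2n$.
\end{enumerate}
\end{alg}

The rational maps needed in step (3) come from $\Gamma$. For each subset of its quasi-inverse instructions, replace those instructions by the constant $0$, and the remaining quasi-inverses by inversion in $k(x_1,\ldots,x_n)$. Discard the subset if this would invert the zero function. Given $p$, take the subset of quasi-inverses whose arguments are zero when $\Gamma$ runs on $p$. The modified program then inverts only functions that are nonzero at $p$, so its output is defined at $p$ and equals $E_p$ there. Hence each $Q_p-Q_q$ is the value at $(p,q)$ of one of finitely many known rational maps on $\mathbb A^{2n}$.

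\begin{prop}\label{correct}
The functions in $\mathcal C$ all agree at $p$ and $q$ if and only if $G\cdot p=G\cdot q$.
\end{prop}

\begin{proof}
By step (3), the functions all agree exactly when $E_p=E_q$. By \eqref{sample}, this means
\[ \spn\psi(G\cdot p)=\spn\psi(G\cdot q), \]
which certainly holds when the orbits are equal.

Conversely, suppose the spans are equal. By \eqref{sample}, we can write $\psi(q)=\sum c_i\,\psi(g_i\cdot p)$. By Lemma~\ref{psi}, every polynomial of degree at most $d$ that vanishes on $G\cdot p$ then vanishes at $q$. Proposition~\ref{equations} gives $q\in\overline{G\cdot p}$, and by symmetry $p\in\overline{G\cdot q}$. So the two orbits have the same closure. Each orbit is open and dense in its closure, so they meet and therefore coincide. \qed
\end{proof}

\subsection{Complexity Bounds}

Put $B=N^{m(r+1)}$. By \eqref{hilbert} we have $e=O(B)$, and so $J=O(nB)$. Also $d=O(B)$, because $r\leq m$. The matrices $\rho(g_i)$ are constants, and the program for one member of $\mathcal C$ has four stages:
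\[
\begin{array}{ll}
\text{the points } g_i\cdot p & O(en^2),\\
\text{the vectors } \psi(g_i\cdot p) & O(eJnd),\\
\text{the matrix } E_p & O(eJ^2),\\
\text{the value } Q_p(\tau_i)\text{, by Horner's rule}\quad & O(J^2).
\end{array}
\]
Each stage has length $O(n^2B^3)$, and there are at most $2n+1$ programs. Together with Proposition~\ref{correct}, this proves Theorem~\ref{main}.

%----------------------------------------------------------------------------

\section{Conclusion}

An orbit is determined by the linear span of its image under one fixed polynomial map, and one row reduction computes that span. The quasi-inverse is used only to find and normalize pivots in \eqref{update}.

We close with a remark that the theorem does not need. The search in Lemma~\ref{test} happens before any point is given, but it may be slow, whereas Kadish's programs involve no such search. His idea of discarding monomials one degree at a time, which resembles the method of \citet{MB}, can replace both lemmas of Section~\ref{separating}. The cost is then that of one shared program, as in his count.

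To see this, fix $p$ and let $\psi_0$ be the constant map $(1,0,\ldots,0)\in k^e$. For $i=1,\ldots,d$, put
\[ \theta_i(x)=(1,x)\otimes\psi_{i-1}(x),\qquad E_i=E\bigl(\spn\theta_i(G\cdot p)\bigr). \]
By \eqref{sample}, the matrix $E_i$ has at most $e$ pivots. Let $\psi_i$ list the pivot coordinates of $\theta_i$ in reverse order, padded with zeros to length $e$. These definitions involve only the orbit, so the $E_i$ are invariant. On the orbit we have $\theta_i=\theta_iE_i$, which recovers $\theta_i$ linearly from $\psi_i$. By induction, $(1,x)^{\otimes d}$ is a linear function of $\theta_d(x)$ on the orbit, with coefficients determined by the $E_i$. So the $E_i$ determine the span of the vectors $(1,x)^{\otimes d}$ for $x\in G\cdot p$. This span determines the equations of degree at most $d$, and hence the orbit, by Proposition~\ref{equations}.

The program carries only the values of these maps at the points $g_j\cdot p$, and obtains $E_i$ from Proposition~\ref{rref}. To extract $\psi_i$, it starts from $v=0\in k^e$ and, for each column $\nu$ in turn, replaces $v$ by
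\[ \epsilon\,(\theta_{i,\nu},v_1,\ldots,v_{e-1})+(1-\epsilon)\,v,\qquad\text{where }\epsilon=(E_i)_{\nu\nu}. \]
Each of the $d$ rounds takes $O(n^2e^3)$ instructions. The result is an explicit program of length $O(n^2N^{3m(r+1)+r})$ with $O(n^2N^{2m(r+1)+r})$ separating invariant outputs, whose only constants are $0$, $1$ and the entries of the $\rho(g_j)$.

%----------------------------------------------------------------------------

\end{document}
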